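\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cAp}{\mathcal{A}^+}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Weyl groupoids of rank two and plane fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The algorithm of Cuntz and Heckenberger, which decides whether a Cartan
  scheme of rank two admits a finite root system, is given a short proof from
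  the axioms. The axioms say that the roots follow each other around the
  origin, and a step of the algorithm deletes roots which are the sum of their
  two neighbours.
\end{abstract}

\maketitle

\section{Introduction}

Weyl groupoids arose as symmetries of Nichols algebras of diagonal type
\cite{H06} and were axiomatized, together with their root systems, in
\cite{HY08} and \cite{CH09a}. A Weyl groupoid is given by a Cartan scheme,
that is, by a family of generalized Cartan matrices linked by involutions. One
wants to recognize from these data whether a finite root system exists. In
rank two, Cuntz and Heckenberger answered this question by an algorithm on
sequences of integers \cite[Thm.\,6.19]{CH09b}. Their proof uses coverings of
Cartan schemes, a convergence theorem for continued fractions, an inductive
study of a set $\cAp$ of sequences defined by matrix products, and the Coxeter
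presentation and length function of \cite{HY08}.

We prove this theorem in full, see Thm.~\ref{th:main}, without any of these
tools. The proof quotes no result and needs no induction on the number of
objects or roots. It rests on two observations. First, walking through the
objects produces a sequence of vectors in the plane, and the axioms of a root
system say that each of these vectors is the first root after the preceding
one in counterclockwise direction. So a finite root system exists precisely if
the sequence makes a half turn in a suitable number of steps, see
Prop.~\ref{pr:fan}. Second, the half turn is not affected by deleting vectors
which are the sum of their neighbours, see Lemma~\ref{le:delete}.

The closest earlier treatment is that of Wang and Heckenberger
\cite[Sect.\,4]{WH15}, see also \cite[Sect.\,10.3]{HS20}. It simplifies
\cite{CH09b}, characterizes the finite connected Cartan graphs of rank two,
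and contains the recursion \eqref{eq:rec} for the roots. It still goes through
$\cAp$: this set is defined recursively, matched with triangulated polygons as
in \cite{CC73} and \cite{CH11}, and shown by induction to be described by the
matrix condition. Moreover, it works with real roots and refers to
\cite{CH09a} for arbitrary root systems.

The geometric picture is known as well. In \cite[Prop.\,3.7]{CH11} the roots
are ordered by slope, and the reverse of our deletion is described, as a
consequence of the classification. Simply connected Cartan schemes with a
finite root system correspond to crystallographic arrangements \cite{C11}, the
passage to arrangements being based on \cite{HW11}. These in turn correspond
to certain smooth fans, and Cuntz, Ren and Trautmann
\cite[Sect.\,6]{CRT12} point out that the classification in rank two agrees
with that of centrally symmetric smooth complete toric surfaces. Our deletion
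is the toric blow-down \cite[Sect.\,2.5]{F93}, and the use of a longest vector
in Lemma~\ref{le:small} is a standard device, found for example in
\cite{HM17}. What we add is that the fan can be read off directly from the
axioms, for every connected Cartan scheme of rank two, and that once this is
done first, $\cAp$ and the general theory of Weyl groupoids become
unnecessary.

Sect.~\ref{sec:CS} contains the definitions, Sect.~\ref{sec:seq} two lemmas on
vectors in the plane, and Sect.~\ref{sec:rs} the proof of the theorem. As an
application, in Sect.~\ref{sec:bounds} we recover the restrictions on the
Cartan matrices found in \cite[Sect.\,7]{CH09b}.

\section{Cartan schemes and their root systems}
\label{sec:CS}

We specialize the definitions of \cite{CH09b} to rank two. Let $I=\{1,2\}$,
and let $\al_1,\al_2$ be the standard basis of $\ZZ^2\subset\RR^2$.

\begin{defin}
  A \textit{Cartan scheme} $\cC$ of rank two consists of a non-empty set $A$
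  of objects, two maps $\rho_1,\rho_2:A\to A$, and integer matrices
  $C^a=(c^a_{ij})_{i,j\in I}$, $a\in A$, such that for $a\in A$ and
  $\{i,j\}=I$,
  \begin{enumerate}
    \item[(M1)] $c^a_{ii}=2$ and $c^a_{ij}\le 0$,
    \item[(M2)] $c^a_{ij}=0$ implies $c^a_{ji}=0$,
    \item[(C1)] $\rho_i^2=\id$,
    \item[(C2)] $c^a_{ij}=c^{\rho_i(a)}_{ij}$.
  \end{enumerate}
  It is \textit{connected} if $\rho_1,\rho_2$ generate a transitive group. The
  \textit{Weyl groupoid} has the set of objects $A$ and is generated by the
  linear maps
  \[ \s_i^a:\quad \al_i\mapsto -\al_i,\quad
     \al_j\mapsto \al_j-c^a_{ij}\al_i, \]
  regarded as morphisms from $a$ to $\rho_i(a)$. Two morphisms are equal if
  their sources, targets and linear maps agree.
\end{defin}

By (C2), the linear maps $\s_i^a$ and $\s_i^{\rho_i(a)}$ are the same
involution. As morphisms they are inverse to each other.

\begin{defin}
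  A \textit{finite root system} of type $\cC$ is a family of finite sets
  $R^a\subset\ZZ^2$, $a\in A$, such that for $a\in A$ and $\{i,j\}=I$,
  \begin{enumerate}
    \item[(R1)] $R^a=R^a_+\cup -R^a_+$, where $R^a_+=R^a\cap\NN_0^2$,
    \item[(R2)] $R^a\cap\ZZ\al_i=\{\al_i,-\al_i\}$,
    \item[(R3)] $\s_i^a(R^a)=R^{\rho_i(a)}$,
    \item[(R4)] $(\rho_i\rho_j)^{|R^a_+|}(a)=a$.
  \end{enumerate}
\end{defin}

From now on, $\cC$ is a connected Cartan scheme of rank two with finitely many
objects, and $a\in A$ is fixed. Put $i_k=1$ for odd $k$ and $i_k=2$ for even
$k$. Define objects $a_k$ and integers $c_k\ge 0$ for all $k\in\ZZ$ by
\begin{equation}\label{eq:walk}
  a_1=a,\qquad a_{k+1}=\rho_{i_k}(a_k),\qquad c_k=-c^{a_k}_{i_ki_{k+1}}.
\end{equation}
Every object is one of the $a_k$, since $\cC$ is connected. By (C2), the
off-diagonal entries of $C^{a_k}$ are $-c_{k-1}$ and $-c_k$. Hence by (M2) the
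$c_k$ are all zero or all positive. Replacing $a$ by $a_2$ and exchanging the
labels $1$ and $2$ shifts the sequence $(c_k)$ by one.

Let $\ell$ be the least positive integer with $(\rho_2\rho_1)^\ell(a)=a$. Then
$\ell\le|A|$, and the sequences $(a_k)$ and $(c_k)$ are $2\ell$-periodic. In
particular, $(\rho_1\rho_2)^\ell$ and $(\rho_2\rho_1)^\ell$ fix every object.

\begin{defin}
  The \textit{object change diagram} of $\cC$ \textit{is a cycle} if neither
  $\rho_1$ nor $\rho_2$ has a fixed point. Then $|A|=2\ell$, and
  $(c_1,\dots,c_{2\ell})$ is called the \textit{characteristic sequence} of
  $\cC$. If in addition $c_{k+\ell}=c_k$ for all $k$, then $\cC$ is
  \textit{centrally symmetric}, and the characteristic sequence is written
  $(c_1,\dots,c_\ell)^2$.
\end{defin}

Any sequence of length $2n$ whose entries are all zero or all positive
integers is the characteristic sequence of a Cartan scheme, unique up to
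renaming the objects: take $A=\ZZ/2n\ZZ$ and $a_k=k$, and let
Eq.~\eqref{eq:walk}, (C1) and (C2) define the remaining data.

\section{Unimodular sequences of vectors}
\label{sec:seq}

We call a sequence $v=(v_k)_{k\in\ZZ}$ in $\ZZ^2$ \textit{unimodular} if
$\det(v_{k-1},v_k)=1$ for all $k$. Equivalently, $\det(v_0,v_1)=1$ and
\begin{equation}\label{eq:rec}
  v_{k-1}+v_{k+1}=c_kv_k\qquad\text{for all $k\in\ZZ$}
\end{equation}
with integers $c_k$, the \textit{coefficients} of $v$. In this section the
$c_k$ need not come from a Cartan scheme. A unimodular sequence turns
counterclockwise, so we can choose polar angles $\theta_k\in\RR$ of the
vectors $v_k$ such that $0<\theta_k-\theta_{k-1}<\pi$ for all $k$.

\begin{defin}
  Let $N\in\NN$. A unimodular sequence $v$ is an \textit{$N$-fan} if
  \begin{enumerate}
    \item[(F1)] $v_{k+N}=-v_k$ for all $k$,
    \item[(F2)] $\theta_{k+N}=\theta_k+\pi$ for some $k$.
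  \end{enumerate}
  It is a \textit{fan} if it is an $N$-fan for some $N$.
\end{defin}

By (F1), the coefficients and the differences $\theta_k-\theta_{k-1}$ are
$N$-periodic, so (F2) holds for all $k$. Thus $v_1,\dots,v_{2N}$ go around the
origin exactly once. The number $N$ is determined by $v$ and is at least $2$.

\begin{lemma}\label{le:small}
  Let $v$ be a unimodular sequence.

  (1) If $v$ is a fan, then $c_k\le 1$ for some $k$.

  (2) If all coefficients are $0$, then $v$ is a $2$-fan. If all coefficients
  are $1$, then $v$ is a $3$-fan.

  (3) If $v$ is a fan and $c_k=c_{k+1}=1$ for some $k$, then all coefficients
  are $1$.
\end{lemma}

\begin{proof}
  (1) Let $v_k$ have maximal Euclidean length. Its neighbours are not
  proportional to it, so
  $c_k\|v_k\|^2=\langle v_{k-1},v_k\rangle+\langle v_{k+1},v_k\rangle
  <2\|v_k\|^2$.

  (2) If $c_k=0$, then $v_{k+1}=-v_{k-1}$. If $c_k=c_{k+1}=1$, then
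  $v_{k+2}=v_{k+1}-v_k=-v_{k-1}$. The angle covered in these two or three
  steps is an odd multiple of $\pi$ and less than $3\pi$, hence equal to
  $\pi$.

  (3) We have just seen that $\theta_{k+2}=\theta_{k-1}+\pi$. So $v$ is a
  $3$-fan, its coefficients are $3$-periodic, and
  $c_{k+2}v_{k+2}=v_{k+1}+v_{k+3}=v_{k+1}-v_k=v_{k+2}$.
\end{proof}

\begin{lemma}\label{le:delete}
  Let $n\ge 2$, and let $v$ be a unimodular sequence with $n$-periodic
  coefficients and $c_2=1$. Delete all $v_k$ with $k\equiv 2\pmod n$, and
  number the remaining sequence $v'$ such that $v'_1=v_1$. Then $v'$ is
  unimodular, and its coefficients are $(n-1)$-periodic with
  \[ (c'_1,\dots,c'_{n-1})=
     \begin{cases}
       (c_1-1,c_3-1,c_4,\dots,c_n) & \text{if $n\ge 3$,}\\
       (c_1-2) & \text{if $n=2$.}
     \end{cases} \]
  For each $m\in\NN$, the sequence $v$ is an $mn$-fan if and only if $v'$ is
  an $m(n-1)$-fan.
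\end{lemma}

\begin{proof}
  If $v_k$ is deleted, then both of its neighbours are kept, and
  $v_k=v_{k-1}+v_{k+1}$. Hence $\det(v_{k-1},v_{k+1})=\det(v_{k-1},v_k)=1$ and
  $\theta_{k+1}-\theta_{k-1}<\pi$. So $v'$ is unimodular, and we may use for
  its members the same polar angles as in $v$. If a kept vector $v_r$ loses
  its neighbour $v_{r\pm1}$, then the new neighbour is
  $v_{r\pm2}=v_{r\pm1}-v_r$. Thus the coefficient of $v_r$ drops by one for
  each deleted neighbour, which gives the formula.

  Starting from a kept vector, $mn$ steps in $v$ are the same as $m(n-1)$
  steps in $v'$. Therefore (F2) at $k=1$ is the same condition for $v$ and
  $v'$, and (F1) for $v'$ is (F1) for the kept vectors of $v$. The latter
  implies (F1) for the deleted vectors, since each is the sum of its kept
  neighbours.
\end{proof}

\section{Finite root systems of rank two}
\label{sec:rs}

We return to the Cartan scheme $\cC$ and the notation of Eq.~\eqref{eq:walk}.
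For all $k\in\ZZ$ define $w_k\in\Hom(a_k,a)$ and $v_k\in\ZZ^2$ by
\[ w_1=\id,\qquad w_{k+1}=w_k\s_{i_k}^{a_{k+1}},\qquad v_k=w_k(\al_{i_k}). \]
Composing $w_k$ on the right with a generator gives $w_{k-1}$ or $w_{k+1}$.
Hence every morphism with target $a$ is one of the $w_k$. Since
$\s_{i_{k-1}}^{a_k}$ negates $\al_{i_{k-1}}$, we have
\begin{equation}\label{eq:wk}
  w_k(\al_{i_k})=v_k,\qquad w_k(-\al_{i_{k-1}})=v_{k-1}.
\end{equation}
In particular $v_0=-\al_2$, $v_1=\al_1$, and, as $i_{k+1}=i_{k-1}$,
\[ v_{k+1}=w_k(\al_{i_{k+1}}+c_k\al_{i_k})=c_kv_k-v_{k-1}. \]
So $v$ is the unimodular sequence with $v_0=-\al_2$, $v_1=\al_1$ and
coefficients $c_k$. We call it the \textit{sequence of} $\cC$.

\begin{propo}\label{pr:fan}
  The Cartan scheme $\cC$ admits a finite root system if and only if its
  sequence $v$ is an $N$-fan for some multiple $N$ of $\ell$. In this case
  $R^a=\{v_1,\dots,v_{2N}\}$ and $|R^a_+|=N$.
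\end{propo}

\begin{proof}
  Consider any family $(R^b)_{b\in A}$ of subsets of $\ZZ^2$ satisfying (R3),
  and put $R=R^a$. Then $R=w_k(R^{a_k})$ for all $k$. Axioms (R1) and (R2) at
  $a_k$ say together that $R^{a_k}=-R^{a_k}$ and that $R^{a_k}$ meets the
  closed quadrant spanned by $\al_{i_k}$ and $-\al_{i_{k-1}}$ in exactly these
  two vectors. Apply $w_k$. By Eq.~\eqref{eq:wk}, axioms (R1) and (R2) hold at
  all objects if and only if
  \begin{equation}\label{eq:key}
    R=-R,\qquad
    R\cap(\RR_{\ge0}v_{k-1}+\RR_{\ge0}v_k)=\{v_{k-1},v_k\}
    \quad\text{for all $k$.}
  \end{equation}

  Assume that the family is a finite root system. By Eq.~\eqref{eq:key}, each
  $v_k$ is the only element of $R$ on its ray, and it is the first element of
  $R$ after $v_{k-1}$ in counterclockwise direction. Since $R$ is finite, $v$
  runs through all of $R$ in cyclic order. Since $R=-R$, it gets from $v_k$ to
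  $-v_k$ by a half turn in $N=|R|/2=|R^a_+|$ steps. So $v$ is an $N$-fan, and
  $\ell$ divides $N$ by (R4).

  Conversely, assume that $v$ is an $N$-fan and that $\ell$ divides $N$. Let
  $R^b$ be the set of all $w(\al_i)$, where $i\in I$ and $w$ is a morphism
  with target $b$. Then (R3) holds by construction. The morphisms with target
  $a$ are the $w_k$, so $R=\{v_1,\dots,v_{2N}\}$ by Eq.~\eqref{eq:wk} and
  (F1). These vectors go around the origin exactly once, which gives
  Eq.~\eqref{eq:key} and hence (R1) and (R2). Each $R^b$ has $2N$ elements, so
  $|R^b_+|=N$, and (R4) holds because $\ell$ divides $N$.
\end{proof}

We can now prove the theorem of Cuntz and Heckenberger.

\begin{theor}[{\cite[Thm.\,6.19]{CH09b}}]\label{th:main}
  Let $\cC$ be a connected centrally symmetric Cartan scheme of rank two with
  $|A|=2n\ge 4$ and characteristic sequence $(c_1,\dots,c_n)^2$.

  (1) If some $c_k$ is $0$, then all off-diagonal entries of all Cartan
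  matrices vanish, and $\cC$ admits a finite root system if and only if
  $|A|=4$.

  (2) If $c_k\ge 2$ for all $k$, then $\cC$ admits no finite root system.

  (3) Let $c_2=1$. (For $n=2$ read $c_3=c_1$.)
  \begin{itemize}
    \item[(3.A)] If $c_1=1$ or $c_3=1$, then $\cC$ admits a finite root system
      if and only if $|A|=6$ and $c_1=c_3=1$.
    \item[(3.B)] If $c_1>1$ and $|A|=4$, then $\cC$ admits a finite root
      system if and only if $c_1\in\{2,3\}$.
    \item[(3.C)] If $c_1,c_3>1$ and $|A|\ge 6$, then $\cC$ admits a finite
      root system if and only if the Cartan scheme $\cC'$ with $|A|-2$ objects
      and characteristic sequence $(c_1-1,c_3-1,c_4,\dots,c_n)^2$ does.
  \end{itemize}
\end{theor}

\begin{proof}
  Here $\ell=n\ge2$. By Prop.~\ref{pr:fan} we have to decide whether $v$ is an
  $mn$-fan for some $m\in\NN$.

  (1) All $c_k$ vanish by (M2), as noted after Eq.~\eqref{eq:walk}. So $v$ is
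  a $2$-fan by Lemma~\ref{le:small}(2), and $n$ divides $2$ exactly if $n=2$.

  (2) This is Lemma~\ref{le:small}(1).

  (3.A) By Lemma~\ref{le:small}(2),(3), $v$ is a fan if and only if all $c_k$
  are $1$. Then it is a $3$-fan, and $n$ divides $3$ exactly if $n=3$.

  (3.B) The sequence $v'$ of Lemma~\ref{le:delete} has the constant
  coefficient $c_1-2\ge 0$, and $v$ is a $2m$-fan if and only if $v'$ is an
  $m$-fan. By Lemma~\ref{le:small}(1),(2), $v'$ is a fan if and only if
  $c_1-2\in\{0,1\}$.

  (3.C) Since $n\ge3$, the vectors $v_0$ and $v_1$ are kept in
  Lemma~\ref{le:delete}. So $v'$ is the sequence of $\cC'$, and $v$ is an
  $mn$-fan if and only if $v'$ is an $m(n-1)$-fan. Now apply
  Prop.~\ref{pr:fan} to $\cC'$.
\end{proof}

After a cyclic shift of the characteristic sequence one of the cases of the
theorem applies, and each use of (3.C) lowers $n$. This is the algorithm. The
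next statement extends it to all connected Cartan schemes of rank two, which
in \cite[Lemmas\,6.15,\,6.17]{CH09b} is done by double coverings.

\begin{corol}\label{co:all}
  Put $n=\ell$ if $(c_k)$ is $\ell$-periodic, and $n=2\ell$ otherwise. Then
  $\cC$ admits a finite root system if and only if $v$ is an $N$-fan for some
  multiple $N$ of $n$. For $n=1$ this means that $c_1\le1$. For $n\ge2$ it
  means that the Cartan scheme with characteristic sequence
  $(c_1,\dots,c_n)^2$ admits a finite root system.
\end{corol}

\begin{proof}
  If $v$ is an $N$-fan and $N$ is an odd multiple of $\ell$, then $(c_k)$ has
  the periods $N$ and $2\ell$, and hence the period $\ell$. So for an $N$-fan
  the conditions $\ell\mid N$ and $n\mid N$ are equivalent. The claims now
  follow from Prop.~\ref{pr:fan} and Lemma~\ref{le:small}(1),(2).
\end{proof}

\begin{examp}
  For the characteristic sequence $(4,1,2)^2$, the vectors $v_1,\dots,v_9$ are
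  \[ (1,0),\ \underline{(4,1)},\ (3,1),\ (2,1),\ \underline{(5,3)},\ (3,2),\
     (1,1),\ \underline{(1,2)},\ (0,1), \]
  and $v_{10}=-v_1$. This is a $9$-fan and $\ell=3$, so the listed vectors are
  the positive roots at $a$ of a finite root system. Step (3.C) deletes the
  underlined ones. What remains are the positive roots of type $G_2$, with
  characteristic sequence $(3,1)^2$.
\end{examp}

\section{Bounds}
\label{sec:bounds}

Repeated deletion also gives the numerical restrictions of
\cite[Cor.\,5.6, Thm.\,7.1, Prop.\,7.3]{CH09b}.

\begin{lemma}\label{le:sum}
  Let $v$ be an $N$-fan with $n$-periodic coefficients, where $n$ divides $N$.
  Then $c_1+\dots+c_N=3N-6$, and $c_k\le n+1$ for all $k$.
\end{lemma}

\begin{proof}
  We use induction on $N$. If $N=2$, then all $c_k$ are $0$. Let $N\ge3$. Then
  $\theta_{k+1}-\theta_{k-1}<\pi$, so $c_k=\det(v_{k-1},v_{k+1})>0$ for all
  $k$. By Lemma~\ref{le:small}(1) we may assume, after shifting the indices,
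  that $c_2=1$. If $n=1$, then $N=3$ by Lemma~\ref{le:small}(2), and both
  claims hold. Otherwise apply Lemma~\ref{le:delete} with $m=N/n$. This lowers
  $N$ by $m$ and the sum by $3m$, which proves the formula. For $n\ge3$ it
  lowers $n$ by one and each kept coefficient by at most one, which proves the
  bound. For $n=2$ we have $c_1-2\le1$ by Lemma~\ref{le:small}(1) for $v'$.
\end{proof}

\begin{theor}
  Assume that $\cC$ admits a finite root system. Let $h=|\End(a)|$, and let
  $-q$ be the sum of the off-diagonal entries of all $C^b$, $b\in A$. Then
  \[ |R^a_+|=\frac{h|A|}{2},\qquad h(6|A|-q)=24. \]
  The off-diagonal entries have absolute value at most $2|A|+1$, and at most
  $|A|+1$ if the object change diagram is a cycle.
\end{theor}

\begin{proof}
  By Prop.~\ref{pr:fan}, $v$ is an $N$-fan with $N=|R^a_+|$ and $\ell\mid N$.
  Hence $w_{k+2N}=w_k$ by Eq.~\eqref{eq:wk}. Conversely, if $w_k=w_r$, then
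  comparing determinants gives $i_k=i_r$, so $v_k=v_r$ and
  $k\equiv r\pmod{2N}$. Thus $w_1,\dots,w_{2N}$ are the distinct morphisms
  with target $a$. Each object is the source of exactly $h$ of them. Therefore
  $2N=h|A|$, and by Lemma~\ref{le:sum}
  \[ hq=\sum_{k=1}^{2N}(c_{k-1}+c_k)=4(3N-6)=6h|A|-24. \]
  Finally, Lemma~\ref{le:sum} with the period $n$ of Cor.~\ref{co:all} gives
  $c_k\le2\ell+1$. Here $\ell\le|A|$, and $2\ell=|A|$ for a cycle.
\end{proof}

Examples attaining both bounds are given in \cite[Prop.\,7.4]{CH09b}.

\end{document}
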